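# Double recurrence, zero entropy, and topological models of group actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For free ergodic actions of any countably infinite group, we show that positive Rokhlin entropy forces a non-recurrent pair in every topological model. Conversely, for a class of groups containing all ICC groups and all infinite finitely generated torsion-free groups, every free ergodic action of zero Rokhlin entropy has a doubly minimal model. For these groups, zero entropy is therefore characterized by recurrence in the self-product. The models cannot always be uniquely ergodic: we show that the Jewett–Krieger theorem fails for non-abelian free groups, answering a question of Seward.

## 1. Introduction

Throughout, $G$ is a countably infinite group. A *system* is a continuous action of $G$ on a compact metric space. A point $x$ is *recurrent* if $\{g: gx\in O\}$ is infinite for every neighbourhood $O$ of $x$. A system $X$ is *doubly recurrent* if every point of $X\times X$ is recurrent. A *model* of a probability-preserving action is a system with an invariant measure, isomorphic to that action.

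Let $FC(G)$ be the normal subgroup of elements with finite conjugacy class. Call a system *doubly minimal* if $(x,y)$ has dense orbit in $X\times X$ whenever $x\notin FC(G)y$. The exception is forced, since for $c\in FC(G)$ the orbit of $(cy,y)$ lies in a finite union of graphs. For $G=\mathbb Z$ this is the usual definition.

The *Rokhlin entropy* $h(X)$ of an ergodic action is the infimum of the Shannon entropies of its countable generating partitions. For free actions of amenable groups it equals Kolmogorov–Sinai entropy [AS].

### Previous results

For $G=\mathbb Z$, Weiss [W1] proved that every aperiodic ergodic system of zero entropy has a doubly minimal, strictly ergodic model. He asked whether double recurrence implies zero entropy, and Hochman [H] proved that it does.

To my knowledge, neither theorem was known even for $\mathbb Z^2$. For other groups, positive entropy is known to give Li–Yorke chaos (see [L]) and, in the amenable case, pairs asymptotic along suitable orders [DW]. Neither conclusion excludes recurrence. Bitar, Donoso and Petite [BDP] recently constructed doubly minimal $\mathbb Z^d$-systems and showed that strong double minimality implies zero entropy. ICC groups, those with $FC(G)=\{e\}$, are known to have free minimal proximal systems [FTV, GTWZ].

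Every free probability-preserving action has a minimal model [W2]. For amenable groups, every free ergodic action has a uniquely ergodic model. This is the Jewett–Krieger theorem, as extended by Rosenthal and Weiss [W3]. Seward asked whether uniquely ergodic models exist for actions of free groups [Q, Question 5.4].

### New results

**Theorem A.** *Let $G$ be any countably infinite group, $X$ a system, and $\mu$ an ergodic measure with almost surely finite stabilizers and positive Rokhlin entropy. Then every set of full measure contains $x,y$ such that $(x,y)$ is not recurrent.*

**Corollary A′.** *A doubly recurrent action of an infinite sofic group has topological sofic entropy at most $0$. In particular, a doubly recurrent action of an infinite amenable group has zero topological entropy.*

**Theorem B.** *Suppose that either*

*(I) $FC(G)=\{e\}$, or*

*(II) $G$ is finitely generated and $FC(G)$ is infinite.*

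*For a free ergodic action of $G$, the following are equivalent.*

1. *Its Rokhlin entropy is zero.*
2. *It has a doubly recurrent model.*
3. *It has a model that is a free, minimal, doubly minimal subshift of $\{0,1\}^G$.*

The hypothesis holds for every infinite finitely generated group without nontrivial finite normal subgroups. Every infinite finitely generated group satisfies it after dividing by a finite normal subgroup. It cannot simply be dropped: (1)⇒(2) fails for $\mathbb F_2\times\mathbb Z/2$ (Section 6). I do not determine which of the remaining groups satisfy the conclusion.

In case (I), every pair of distinct points in the model of (3) has dense orbit, so the model is both proximal and prime.

**Theorem C.** *Let $G$ be a non-amenable group that maps onto the lamplighter group $(\mathbb Z/2)\wr\mathbb Z$, for example a non-abelian free group. Then $G$ has a free ergodic action with no uniquely ergodic model. For $G=\mathbb F_2$ there is such an action of zero Rokhlin entropy.*

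## 2. Two facts about Rokhlin entropy

We identify partitions with countably valued measurable functions. Write $\sigma_G(\alpha)$ for the invariant $\sigma$-algebra generated by $\alpha$. In an ergodic action, the outer Rokhlin entropy of a partition $\xi$ is
$$h(\xi)=\inf\{H(\alpha):\xi\text{ is }\sigma_G(\alpha)\text{-measurable}\}.$$
We use the following results of Seward ([S1]; see [S2, §2]). They hold for all ergodic actions on non-atomic spaces, free or not.

**(R1)** Let $\mathcal F$ be an invariant $\sigma$-algebra and $\bar p$ a probability vector with $H(\xi\mid\mathcal F)<H(\bar p)$. Then there is a partition $\beta$ with distribution $\bar p$ such that $\xi$ is $\sigma_G(\beta)\vee\mathcal F$-measurable.

**(R2)** We have $h(\xi)\le h(\rho)+H(\xi\mid\sigma_G(\rho))$. If $\xi_1,\xi_2,\dots$ together generate, then $h(X)\le\sum_n h(\xi_n)$.

## 3. Positive entropy gives a non-recurrent pair

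As in [H], we split the entropy into two nearly independent halves. Here the halves are the two coordinates of an alphabet, so the geometry of $G$ plays no role.

### Proof of Theorem A

Almost every orbit is infinite, so $\mu$ is non-atomic. There are only countably many finite subgroups. By ergodicity, the law of the stabilizer is therefore supported on one finite conjugacy class of them. Fix a finite set $N\subset G$ containing almost every stabilizer.

**Step 1: an efficient partition.** By (R2) there is a finite partition $\xi$ with $0<\eta:=h(\xi)<\infty$. Let $H_2$ be the binary entropy function, and put $r_0=\eta/(2\log k)$. As $k\to\infty$,
$$H_2(r_0)+r_0\log2+\tfrac32r_0\log k\longrightarrow\tfrac34\eta .$$
Fix a large $k$ for which the left side is less than $\eta$.

The vector $(1-r_0,r_0/k^2,\dots,r_0/k^2)$ has entropy $H_2(r_0)+\eta>\eta$. Apply (R1) to a partition nearly attaining the infimum defining $h(\xi)$. This gives $\beta:X\to\{*\}\cup\{1,\dots,k\}^2$ with that distribution and with $h(\beta)\ge\eta$.

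Approximate the $k^2$ atoms other than $\{\beta=*\}$ from inside by compact sets. Replace these by disjoint open neighbourhoods of nearly the same measure, and put $\beta=*$ elsewhere. By (R2), this changes $h(\beta)$ arbitrarily little. We may thus assume that these $k^2$ atoms are open and that
$$h(\beta)>H_2(r)+r\log2+\tfrac32r\log k,\tag{1}$$
where $M=\{\beta\ne*\}$ and $r=\mu(M)$. Write $\beta=(\beta_1,\beta_2)$ on $M$, and $\beta_1=\beta_2=*$ off $M$. The set
$$O=\{(x,y)\in M\times M:\ \beta_1(x)\ne\beta_1(y),\ \beta_2(x)\ne\beta_2(y)\}$$
is open. We will find $(x,y)\in O$ with $g(x,y)\notin O$ for all $g\notin N$.

**Step 2: reveal one coordinate at random.** Sample $x$ from $\mu$, and toss an independent fair $\{1,2\}$-valued coin for each point of its orbit. Let $\omega_g$ be the coin at $gx$. Put
$$\rho_g=\begin{cases}(\omega_g,\beta_{\omega_g}(gx)),&gx\in M,\\ *,&gx\notin M.\end{cases}$$
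We claim that
$$h(\beta)\le H_2(r)+r\log(2k)+H\big(\beta(x)\mid(\rho_g)_{g\in G}\big).\tag{2}$$

We simulate the coins inside $X$, in the manner of Abért and Weiss [AW]. Let $\zeta_n$ be increasing finite partitions that separate points, and toss one coin for each atom of $\zeta_n$. An outcome is a function $w:X\to\{1,2\}$. Define $\rho^w(x)=(w(x),\beta_{w(x)}(x))$ on $M$, and $\rho^w=*$ off $M$. Then $H(\rho^w)\le H_2(r)+r\log(2k)$. So for each finite $E\subset G$ and each $w$, (R2) gives
$$h(\beta)\le H_2(r)+r\log(2k)+H\big(\beta(x)\mid(\rho^w(gx))_{g\in E}\big).$$
Average over $w$ and then drop the conditioning on $w$, which can only increase the last term. Distinct points of $Ex$ eventually lie in distinct atoms of $\zeta_n$. Hence, as $n\to\infty$, the joint law of the variables in the last term converges to that of $(\beta(x),(\rho_g)_{g\in E})$. Letting $E$ increase to $G$ proves (2).

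**Step 3: the pair.** Let $\mathcal R=(1_M(x),(\rho_g)_{g\notin N})$, a function of $(\rho_g)_{g\in G}$. The coin $\omega_e$ is independent of $(x,\mathcal R)$. If $\rho_e=*$ then $\beta(x)$ is known, and otherwise $\rho_e$ reveals $\omega_e$. Therefore
$$H\big(\beta\mid(\rho_g)_{g\in G}\big)\le H(\beta\mid\mathcal R,\rho_e)=H(\beta\mid\mathcal R,\rho_e,\omega_e)\le\tfrac12H(\beta_1\mid\mathcal R)+\tfrac12H(\beta_2\mid\mathcal R).$$
With (1) and (2), this yields
$$H(\beta_1\mid\mathcal R)+H(\beta_2\mid\mathcal R)>r\log k.$$

If one of $\beta_1,\beta_2$ were conditionally constant for almost every value of $\mathcal R$, this sum would be at most $r\log k$. So, with positive probability, the conditional support of $\beta$ is a subset of $\{1,\dots,k\}^2$ lying in no single row or column. Such a set contains two symbols that differ in both coordinates.

By disintegration, there are outcomes $(x,\omega)$ and $(y,\omega')$ with the same value of $\mathcal R$, with $x,y$ in the prescribed full-measure set, and with $(x,y)\in O$. For $g\notin N$ these outcomes have the same $\rho_g$. Thus either $gx,gy\notin M$, or $\beta(gx)$ and $\beta(gy)$ share a coordinate. In both cases $g(x,y)\notin O$. ∎

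### Proof of Corollary A′

Let $\mu$ be an invariant measure on a doubly recurrent system $X$, and let $B$ be the Bernoulli shift with uniform two-point base. We use the following facts about possibly non-ergodic actions from [AS, §1]:

- Rokhlin entropy is subadditive, averages over ergodic components, and bounds sofic entropy from above.
- A factor of a free action has zero outer Rokhlin entropy if its stabilizers are infinite.

The factor $X$ of $X\times B$ has zero outer Rokhlin entropy. On the part of $X$ with finite stabilizers this follows from Theorem A and ergodic decomposition. On the rest it follows from the second fact. Hence $h(X\times B)\le\log2$.

For any sofic approximation $\Sigma$ we have $h_\Sigma(X\times B)=h_\Sigma(X,\mu)+\log 2$ [B1, A]. So $h_\Sigma(X,\mu)\le0$. The variational principle, and the agreement of sofic and classical entropy for amenable groups [KL], finish the proof. ∎

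## 4. Zero entropy gives a doubly minimal model

In Theorem B, (2)⇒(1) follows from Theorem A.

For (3)⇒(2), the model has no isolated points, so pairs with dense orbit are recurrent. The remaining pairs are $(cy,y)$ with $c\in FC(G)$. A point of a minimal system is recurrent under every finite-index subgroup. Applying this to $y$ and the centralizer of $c$ shows that $(cy,y)$ is recurrent.

It remains to prove (1)⇒(3). For the rest of this section, $G$ satisfies (I) or (II), and $(X,\mu)$ is free and ergodic with $h(X)=0$.

The main step, Proposition 5, encodes $X$ in a subshift with two sparse clopen sets $P,Q$. Every pair of points visits $P\times Q$, apart from the unavoidable exceptions. The use of sparse witnesses is inspired by [FTV].

### 4.1. Preliminaries

The shift action is $(gy)(g')=y(g'g)$. A *window* is a finite symmetric subset of $G$ containing $e$. Let $D$ be a window.

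- A subset of $G$ is *$D$-separated* if $g'\notin Dg$ for any two distinct members $g,g'$.
- For a subset $P$ of a $G$-space, put $P(z)=\{g:gz\in P\}$. Call $P$ *$D$-independent* if every $P(z)$ is $D$-separated. Equivalently, $dP\cap P=\emptyset$ for $d\in D\setminus\{e\}$.
- A *$D$-colouring* of a subset of a $G$-space is a map to $\{1,\dots,|D|\}$ that gives different colours to $z$ and $dz$ for $d\in D\setminus\{e\}$.

Let $C_D$ be the subshift of all $(\kappa,b)$, where $\kappa$ is a $D$-colouring of $G$ and $b\in\{0,1\}^G$. Each site has $|D|-1$ neighbours, so every partial $D$-colouring of $G$ extends to $G$. The free action $X$ has a measurable $D$-colouring [KST].

**Lemma 1.** *Let $Z$ be a subshift on which no element of $D\setminus\{e\}$ has a fixed point. Then there is a clopen $A\subset Z$ such that every $A(z)$ is a maximal $D$-separated set. Moreover, every continuous $D$-colouring of a clopen subset of $Z$ extends to a continuous $D$-colouring of $Z$.*

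*Proof.* By compactness, $Z$ has a finite partition into $D$-independent clopen sets. Treat these in turn. For the first claim, add each point that has no previously chosen neighbour. For the second, give each uncoloured point the least available colour. ∎

**Lemma 2.** *Let $E\subset X$ satisfy $FE=X$ for some finite $F\subset G$. Then there is a measurable $b:E\to\{0,1\}$ such that $\{X\setminus E,b^{-1}(0),b^{-1}(1)\}$ is generating.*

*Proof.* We use Seward's device of transformations expressible in a factor [S1]. Let $\mathcal F=\sigma_G(1_E)$.

For $g\in G$, extend $g:E\cap g^{-1}E\to gE\cap E$ to a measure-preserving bijection of $E$ as follows. Run through an enumeration $g_1,g_2,\dots$ of $G$. At step $i$, send $x$ to $g_ix$ whenever both lie in $E$, the point $x$ is not yet in the domain, and $g_ix$ is not yet in the range. The leftover sets have equal measure and no translate of one meets the other, so they are null by ergodicity.

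Let $\Gamma$ be the countable group generated by these bijections. Each of its elements has the form $x\mapsto c(x)x$ with $c:E\to G$ being $\mathcal F$-measurable. So $\Gamma$ preserves $\mathcal F|_E$. Its orbits are the sets $Gx\cap E$, so it acts ergodically on $E$.

Choose a generator $\xi$ of $X$ with $|F|H(\xi)<\mu(E)\log2$. The partition $\xi'(x)=(\xi(fx))_{f\in F}$ of $E$ has entropy less than $\log2$ for the normalized measure. By (R1) for $\Gamma$, there is $b:E\to\{0,1\}$ such that $\xi'$ is $\sigma_\Gamma(b)\vee\mathcal F|_E$-measurable. Hence $\xi'$ is measurable for the $G$-invariant $\sigma$-algebra generated by the three-set partition. Since $FE=X$, so is $\xi$. ∎

**Lemma 3.** *Given a window $U$ and $\delta>0$, there are finite $U$-separated sets $S,T$ and a window $R\supset S^{-1}US$ such that*
$$|T\cap Sr|>2|U|\qquad\text{for all }r\in R,$$
*and every $R$-independent set in a probability-preserving action has measure less than $\delta/|S|$.*

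*Proof.* Take a $U^2$-separated set $S$ of size $n$ and a set $S'\supset S$ of size $n^2$. Put $R=(S')^{-1}US'$. The $S'$-translates of an $R$-independent set are disjoint, so its measure is at most $n^{-2}$. This is less than $\delta/n$ for large $n$.

Give the elements of $G$ independent uniform weights in $[0,1]$. Let $T_0$ consist of those $g$ that have the least weight in $Ug$. This set is $U$-separated. For fixed $r$, the sets $Usr$ with $s\in S$ are disjoint. So $|T_0\cap Sr|$ is binomial with parameters $n$ and $1/|U|$, and the probability that it is at most $2|U|$ is exponentially small in $n$. Since $|R|\le|U|n^4$, for large $n$ some outcome works for all $r\in R$. Take $T=T_0\cap SR$. ∎

**Lemma 4.** *If $FC(G)$ is infinite, there are arbitrarily large conjugation-invariant windows $B$ with $|B^7|/|B|$ bounded.*

*Proof.* If every conjugation-invariant window generates a finite subgroup, use these subgroups. Otherwise some such window $B_0$ generates an infinite group. Its centre is a finite intersection of finite-index centralizers, so the group is virtually abelian. Then $|B_0^n|\asymp n^d$ for some $d\ge1$, and we take $B=B_0^n$. ∎

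### 4.2. The sparse code

**Proposition 5.** *Let $U$ be a window, $\delta>0$, and $N=\bigcap_{g}gUg^{-1}\subset FC(G)$. There exist a window $D'$, a factor map $\sigma:C_{D'}\to Z$ onto a subshift, a measurable equivariant map $\phi':X\to C_{D'}$, and disjoint clopen sets $P,Q\subset Z$ with the following properties.*

*(a) The map $\sigma\phi'$ is almost everywhere injective, and no element of $U^2\setminus\{e\}$ fixes a point of $Z$.*

*(b) The set $P\cup Q$ is $U$-independent, and $\nu(P\cup Q)<2\delta$ for $\nu=(\sigma\phi')_*\mu$.*

*(c) If the orbit of $(z,z')\in Z\times Z$ misses $P\times Q$, then $z\in Nz'$.*

*Proof.* Take $S,T,R$ from Lemma 3, and define windows
$$J=T^{-1}UT,\qquad L=UTT^{-1}U\supset U^2 .$$

**Step 1: tests.** A *test for $t\in G$* is an ordered pair $(qt,q)$, whose entries are its *sites*. We choose finitely many tests in succession. The sites of each new test must avoid $LT$, and must avoid $Lk$ for every site $k$ of an earlier test. If $j$ tests have been chosen, this excludes at most $2|L|(|T|+2j)$ values of $q$.

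For each $t\in J\setminus N$, choose a *position test* for $t$ satisfying $qtq^{-1}\notin U$. Infinitely many $q$ satisfy this condition. That is clear if $t$ has infinite conjugacy class. Otherwise these $q$ form a nonempty union of cosets of the finite-index centralizer of $t$.

Fix a window $K_0$ containing $T$, $L$, $R$ and all sites chosen so far. In case (II), let it also contain a generating set of $G$.

Now let $B$ be a large window, taken from Lemma 4 in case (II). Put $m=\lfloor|B|^{1/2}\rfloor$. Implied constants below do not depend on $B$. For each
$$(t,i,j)\in N\times\{1,\dots,m\}\times\{0,1\},$$
choose a *label test* for $t$ with $q\in B$. This is possible because only $O(m)$ values of $q$ are ever excluded.

Let $K$ consist of $T$ and all test sites. Then $K\subset BK_0$ and $|K|=O(m)$. The window
$$F=K_0BK_0BK_0$$
contains $K^{-1}LK$, $B^2$ and $K_0$.

**Step 2: labelled markers.** Put $D'=F^3$. Given $(\kappa,b)\in C_{D'}$, run through the colours of $\kappa$ in order and greedily select a maximal $F$-separated set $M\subset G$. Call its elements *markers*. The *label* of a marker $g$ consists of $\kappa(g)$ and $b(g)$. In case (II) it also includes the set
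$$\{f\in F^3:fg\in M\}.$$

There are $|B|^{O(1)}$ possible labels. This needs comment only in case (II). There $F^3=B^6K_0^9$. As $f$ ranges over the displayed set, the sets $Bf$ are disjoint subsets of $B^7K_0^9$. So the displayed set has $O(1)$ elements, by Lemma 4.

For large $B$ we can therefore encode labels injectively as words in $\{0,1\}^m$. Let $\sigma(\kappa,b)$ show the encoded label at each marker and $*$ elsewhere. This map is continuous and equivariant. Let $Z$ be its image, and write $M(z)$ for the marker set of $z\in Z$.

No $s\in F\setminus\{e\}$ fixes a point $z\in Z$. Indeed, by maximality $z$ has a marker $g\in F$. If $sz=z$, then $g$ and $gs=(gsg^{-1})g$ would be markers of the same colour, although $gsg^{-1}\in D'\setminus\{e\}$.

A measurable $D'$-colouring of $X$ defines the $\kappa$-coordinate of $\phi'$. The set $E$ of points for which $e$ is a marker satisfies $FE=X$. Define the $b$-coordinate by Lemma 2, extending $b$ by $0$ off $E$. Then $\sigma\phi'$ is almost everywhere injective. This proves (a).

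**Step 3: the sets $P$ and $Q$.** For $a\in\{0,1\}^m$, define $P_a,Q_a\subset K$ by three rules.

- Put all of $T$ in $P_a$.
- For each position test $(qt,q)$, put $qt$ in $P_a$ and $q$ in $Q_a$.
- For the label test $(qt,q)$ indexed by $(t,i,j)$, put $qt$ in $P_a$ if $a_i=j$. If $a_i\neq j$, put $q$ in $Q_a$ instead.

A label test contributes only one site, and a position test has $qt\notin Uq$. Hence $P_a$ and $Q_a$ are disjoint, and their union is $U$-separated.

Since $R\subset F$, Lemma 1 gives a clopen $A\subset Z$ with every $A(z)$ a maximal $R$-separated set. Define clopen sets $P,Q$ by the local equivariant rules
$$P(z)=\bigcup_{g\in M(z)}P_{z(g)}\,g,\qquad 
Q(z)=\bigcup_{g\in M(z)}Q_{z(g)}\,g\ \cup\ \big(SA(z)\setminus UKM(z)\big).$$

Contributions of different markers are $U$-separated from one another, because $K^{-1}UK\subset F$. The set $SA(z)$ is $U$-separated, because $S$ is and $S^{-1}US\subset R$. Removing $UKM(z)$ separates it from the marker contributions. So $P,Q$ are disjoint and $P\cup Q$ is $U$-independent.

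The event $e\in M(z)$ is $B^2$-independent, so it has measure at most $1/|B|$. Hence $\nu(P\cup Q)\le|K|/|B|+\delta<2\delta$ for large $B$. This proves (b).

**Step 4: markers match.** Suppose that $P(z)\cap Q(z')=\emptyset$. We claim:
$$\text{for each }g\in M(z)\text{ there is }t\in N\text{ with }z'(tg)=z(g).\tag{3}$$

First we show that $z'$ has a marker in $Jg$. Suppose not. By maximality, there is $r\in R$ with $rg\in A(z')$. The set $(T\cap Sr)g$ has more than $2|U|$ points and lies in $P(z)\cap SA(z')$. None of its points is in $Q(z')$, so each lies in $Ukg'$ for some $k\in K$ and $g'\in M(z')$.

For every such $k,g'$ we have $kg'\in UTg$. Since $g'\notin Jg$, this forces $k\notin T$, so $k$ is a test site. Any two points of $UTg$ differ by a left factor in $L$. As $K^{-1}LK\subset F$, all the markers $g'$ that occur are equal. By the spacing of the tests, all the sites $k$ that occur then belong to one test. The sets $Ukg'$ thus cover at most $2|U|$ points, a contradiction.

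So $tg\in M(z')$ for some $t\in J$. If $t\notin N$, the position test for $t$ gives $qtg\in P(z)\cap Q(z')$. Hence $t\in N$. If $z(g)$ and $z'(tg)$ differ in bit $i$, the label test indexed by $(t,i,z(g)_i)$ gives the same contradiction. This proves (3).

**Step 5: a single translation.** Since $N$ is conjugation-invariant, (3) says that $z'(gc_g)=z(g)$ for some $c_g\in N$. We show that $c_g$ does not depend on $g\in M(z)$. In case (I) this is immediate, because $N=\{e\}$.

In case (II), let $g$ and $g_1=fg$ be markers of $z$ with $f\in F^3$. The label of $g$ records $f$, so $fgc_g=g_1c_g$ is a marker of $z'$. So is $g_1c_{g_1}$. Both lie in $Ng_1$, and $N^2\subset F$, so they coincide. Thus $c_g=c_{g_1}$.

Any two markers are joined by a chain of such steps, because $F$ generates $G$ and every set $Fg$ contains a marker. So $c_g$ is constant.

In both cases we obtain $c\in N$ such that $cz'$ agrees with $z$ on $M(z)$. The $F$-separated set $M(cz')$ then contains the maximal $F$-separated set $M(z)$, so the two are equal. Hence $z=cz'$, which proves (c). ∎

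### 4.3. The inductive step

A *stage* consists of a window $D$, a continuous equivariant map $\Phi:C_D\to\{0,1\}^G$, and a measurable equivariant map $\phi:X\to C_D$, such that $\pi=\Phi\phi$ is almost everywhere injective. Write $Y=\Phi(C_D)$.

**Lemma 6.** *Given a stage, a window $W$ and $\varepsilon>0$, there is a stage $(D',\Phi',\phi')$, with associated $\pi'$ and $Y'$, such that:*

*(i) $Y'\subset Y$ and $\mu\{x:\pi'(x)(e)\ne\pi(x)(e)\}<\varepsilon$.*

*(ii) If $y,y'\in Y'$ and $y\notin FC(G)y'$, then every ordered pair of $W$-patterns of $Y$ occurs as $((gy)|_W,(gy')|_W)$ for some $g$.*

*(iii) No element of $W\setminus FC(G)$ fixes a point of $Y'$.*

*Proof.* Each $W$-pattern of $Y$ is forced, through $\Phi$, by a finite pattern of $C_D$. Place such patterns at widely spaced locations, one location for each ordered pair of $W$-patterns, and extend the colourings. This gives a window $V\supset W$ and $V$-patterns $u,v$ of $C_D$ with the following property. Whenever $p|_V=u$ and $p'|_V=v$, the pair $(\Phi p,\Phi p')$ displays every ordered pair of $W$-patterns of $Y$. In particular $\Phi p\ne\Phi p'$, as $Y$ has more than one point.

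Apply Proposition 5 with $U=VDV$ and a small $\delta$. Note that $U$ and $N$ do not depend on $\delta$.

We construct a continuous equivariant map $\Psi:Z\to C_D$. By (a), there is a measurable function $f$ on $Z$ with $f(\sigma\phi'x)=\phi(x)(e)$ almost everywhere. Choose a continuous $f_1$ with $\nu(f_1\ne f)<\delta$. Let $Z_0$ be the clopen set of $z$ for which $f_1(z)$ and $f_1(dz)$ have the same colour for some $d\in D\setminus\{e\}$. Up to a null set, $Z_0\subset D\{f_1\ne f\}$. Define

- $f_2(wz)=u(w)$ for $z\in P$ and $w\in V$;
- $f_2(wz)=v(w)$ for $z\in Q$ and $w\in V$;
- $f_2=f_1$ outside $Z_0\cup DV(P\cup Q)$.

Because $P\cup Q$ is $VDV$-independent, $f_2$ is well defined and its colour coordinate is a $D$-colouring of a clopen set. Extend the colouring by Lemma 1, and extend the bit coordinate by $0$. Then $\nu(f_2\neq f)\le3|DV|\delta$. Set
$$\Psi(z)(g)=f_2(gz),\qquad\Phi'=\Phi\Psi\sigma .$$

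Clearly $Y'\subset Y$. Also $\pi'\to\pi$ in measure as $\delta\to0$, which gives (i).

We have $\Psi(z)|_V=u$ on $P$ and $\Psi(z)|_V=v$ on $Q$. So (c) gives (ii). It also gives
$$\Phi\Psi z=\Phi\Psi z'\ \Longrightarrow\ z\in Nz'.\tag{4}$$
If $s\in W\setminus FC(G)$ fixed $\Phi\Psi z$, then (4) would give $sz=cz$ with $c\in N$. Then $c^{-1}s\in U^2\setminus\{e\}$ would fix $z$, contrary to (a). This proves (iii).

It remains to check that $\pi'$ is almost everywhere injective. Let $\Omega\subset\{0,1\}^G$ be the open invariant set of points fixed by no element of $N\setminus\{e\}$. Since $X$ is free and $\pi$ is almost everywhere injective, $\pi(x)\in\Omega$ almost surely. For small $\delta$, it follows that $\pi'(x)\in\Omega$ with positive probability, and hence almost surely by ergodicity. By (4), $\Phi\Psi$ is injective on the preimage of $\Omega$. Together with (a), this proves the claim. ∎

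### 4.4. Proof of (1)⇒(3)

By (R1), $X$ has a two-set generator $\alpha_0$. It defines an initial stage with $D=\{e\}$ and $C_D\cong\{0,1\}^G$. Apply Lemma 6 repeatedly, with windows $W_n$ increasing to $G$ and summable errors $\varepsilon_n$. This gives decreasing subshifts $Y_n$, maps $\pi_n:X\to Y_n$, and generators $\alpha_n=\pi_n(\cdot)(e)$.

Once $\alpha_n$ is constructed, some function of finitely many of its translates agrees with $\alpha_0$ outside a set of measure less than $1/n$. Choose all later errors so small that the same is true for the limit $\alpha=\lim_k\alpha_k$. Then $\alpha$ is generating.

The maps $\pi_n$ converge almost everywhere to the $\alpha$-name map, which therefore takes values in $Y_\infty=\bigcap_nY_n$. So $Y_\infty$ is a model of $X$.

By (ii), $Y_\infty$ is doubly minimal. It is uncountable, so every point belongs to a pair with dense orbit. Hence it is minimal.

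By (iii), no element outside $FC(G)$ has a fixed point. For $c\in FC(G)\setminus\{e\}$, the points fixed by some conjugate of $c$ form a closed invariant null set, which is empty by minimality. So $Y_\infty$ is free. This proves Theorem B. ∎

## 5. Failure of the Jewett–Krieger theorem

We now prove Theorem C.

**The action.** The lamplighter group acts on $Y=\{-1,0,1\}^{\mathbb Z}$, preserving the uniform product measure. The subgroup $\mathbb Z$ acts by shifts, and the lamp at $i$ changes the sign of $y_i$. Let $G$ act on $Y$ through this quotient.

Let $B$ be a free probability-preserving action of $G$ whose Koopman representation on $L^2_0(B)$ is weakly contained in the regular representation. A Bernoulli shift is an example. Let $(X,\mu)=Y\times B$.

This action is free. The kernel of the quotient map is non-amenable, so it has no nonzero invariant vectors in $L^2_0(B)$. Hence every $G$-invariant function on $X$ depends only on $y$. It is then constant, by ergodicity of the shift. So $X$ is ergodic.

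**A spectral inequality.** The preimage in $G$ of the lamp subgroup is non-amenable. Choose a finite subset $S$ of it that generates a non-amenable group $\Gamma$ and contains an element changing the sign of $y_0$. There is $k$ such that $\Gamma$ changes only coordinates in $[-k,k]$. Define a nontrivial character $\chi:\Gamma\to\{\pm1\}$ by $(sy)_0=\chi(s)y_0$.

There is $c>0$ such that all $f\in L^2(B)$ satisfy
$$\sum_{s\in S}\|f\circ s-\chi(s)f\|_2^2\ \ge\ c\|f\|_2^2.\tag{5}$$
For constants this holds because $\chi$ is nontrivial. The representation of $\Gamma$ on $L^2_0(B)$, twisted by $\chi$, is weakly contained in the regular representation of $\Gamma$. It therefore has no almost invariant vectors, which gives (5) on $L^2_0(B)$. These two invariant subspaces are orthogonal, so (5) holds on their sum.

**A second invariant measure.** Let $\widehat X$ be any model of $X$. We use the isomorphism to regard $\mu$, and measures absolutely continuous with respect to it, as measures on $\widehat X$.

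Let $\mathcal K$ be the set of probability measures $\lambda$ on $\widehat X$ for which (5) holds in the norm of $L^2(\lambda)$ for every $f\in C(\widehat X)$. This set is convex and weak\* closed.

We have $\mu\notin\mathcal K$. Indeed, the nonzero function $y_0$ makes the left side of (5) vanish, and continuous functions are dense in $L^2(\mu)$.

For a finite interval $I\subset\mathbb Z$, let $\mu_I$ be $\mu$ conditioned on the event $y|_I\equiv0$. If $I\supset[-k,k]$, then $\Gamma$ fixes every such $y$. Applying (5) to $f(y,\cdot)$ and integrating over $y$ shows that $\mu_I\in\mathcal K$. Consequently
$$\lambda_n=\frac1n\sum_{j=1}^n\mu_{[-k-j,\;k+n-j]}\in\mathcal K .$$

Sign changes preserve zeros. So for each $g\in G$ there is an integer $\ell(g)$ with $g_*\mu_I=\mu_{I+\ell(g)}$ for all $I$. It follows that $\|g_*\lambda_n-\lambda_n\|\le2|\ell(g)|/n$. Any weak\* limit point of $(\lambda_n)$ is thus $G$-invariant and lies in $\mathcal K$. It differs from $\mu$, so $\widehat X$ is not uniquely ergodic.

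**An example of zero entropy.** Let $G=\mathbb F_2=\langle a,t\rangle$, with $a$ mapping to the lamp at $0$ and $t$ to the shift. Take $B=\mathbb T^2$ with
$$a(u,v)=(u+2v,v),\qquad t(u,v)=(u,v+2u).$$
These two matrices generate a free group of rank two, so the action is essentially free. By Fourier transform, $L^2_0(B)$ is the permutation representation on $\mathbb Z^2\setminus\{0\}$. Its stabilizers are abelian, so it is weakly contained in the regular representation.

A finite partition $\xi$ of $X$ that is invariant under an infinite cyclic subgroup has $h(\xi)=0$. To see this, take a set of arbitrarily small measure meeting almost every orbit of that subgroup. The partition equal to $\xi$ on this set and to $*$ elsewhere has small entropy, and its translates determine $\xi$.

Now $u$ is $t$-invariant, $(y,v)$ is $a^2$-invariant, and together they separate the points of $X$. So $h(X)=0$ by (R2). ∎

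## 6. Theorem B needs a hypothesis on the group

**Proposition 7.** *Let $G=\mathbb F_2\times N$ with $N=\mathbb Z/2$. Some free ergodic action of $G$ has zero Rokhlin entropy and no doubly recurrent model.*

*Proof.* All nontrivial Bernoulli shifts over a group containing $\mathbb F_2$ factor onto one another [B3]. So there is a tower $\cdots\to B_2\to B_1$ of Bernoulli $G$-shifts with two-point bases of summable entropies $\eta_n>0$. Its inverse limit $X$ is free and ergodic. By (R2), $h(X)\le\sum_{k\ge n}\eta_k$ for every $n$, so $h(X)=0$.

Suppose that $X$ has a doubly recurrent model. Its quotient by $N$ is a doubly recurrent model of the free ergodic $\mathbb F_2$-action $X/N=\varprojlim B_n/N$. By Theorem A, $h(X/N)=0$.

Fix a fundamental domain for $N$ in $B_1$. It selects a representative in $B_n$ for each point of $B_n/N$. Let $\lambda_n$ record the symbols of this representative at the two elements of $N$, so that $H(\lambda_n)\le4\eta_n$. Let $\alpha$ be the partition of $B_1/N$ recording, for each of the two free generators, whether it sends the representative to a representative. Then $\alpha\vee\lambda_n$ generates $B_n/N$.

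Since $h(X/N)=0$, there are a finite partition $\gamma$ of $X/N$ and a finite $E\subset\mathbb F_2$ with
$$H(\gamma)+H\big(\alpha\mid(\gamma\circ g)_{g\in E}\big)<\tfrac12\log2 .$$
By approximation, we may take $\gamma$ to be measurable on $B_n/N$ for all large $n$. Then (R2) gives $h(B_n/N)\le\frac12\log2+4\eta_n<\log2$ for large $n$.

On the other hand, Bowen's $f$-invariant is at most the entropy of any generator, and it equals the base entropy for Bernoulli shifts. For ergodic $\mathbb F_2$-actions with finite generators, it increases by $\log2$ on passing to a two-to-one factor [B2]. Hence
$$h(B_n/N)\ge f(B_n/N)=2\eta_n+\log2,$$
a contradiction. ∎
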